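# An embedding theorem without duals for categorical quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The embedding theorem of Doplicher and Roberts explains why the axioms of categorical quantum mechanics describe Hilbert spaces: a dagger compact closed C\*-category with complex scalars embeds in finite dimensional super Hilbert spaces. That theorem depends on duals, which infinite dimensional systems do not have.

This article removes the duals. Every symmetric monoidal C\*-category without tensor zero divisors has a faithful dagger Frobenius functor to super Hilbert spaces, which preserves a tensor product whenever one factor is finite dimensional. The same method represents every complex †-isomix category without zero divisors in dual pairs of super vector spaces. It also represents mixed unitary categories so that the unitary core consists of Hilbert spaces.

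A composite system may be larger than the Hilbert tensor product of its parts. We identify the excess and show that it cannot be avoided: the correlations of these C\*-categories are exactly the commuting operator correlations.

## 1. Introduction

Categorical quantum mechanics (CQM) [AC04] replaces finite dimensional Hilbert spaces by an arbitrary dagger compact closed category. An infinite dimensional Hilbert space has no dual, so every attempt to reach infinite dimensions has had to weaken or reinterpret compactness. Coecke and Heunen [CH16] work in dagger symmetric monoidal categories (†-SMCs). Gogoiso and Genovese [GG17] use non-standard analysis. Cockett, Comfort and Srinivasan [CCS21] use dagger linear logic. Their models are †-isomix categories, and a mixed unitary category (MUC) is such a category together with a unitary core, which is a †-SMC up to equivalence. No relation between the objects of a MUC and Hilbert spaces is assumed. This leaves a basic question. Once compactness is gone, are these still theories of operators on Hilbert spaces?

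With duals the answer is known. Doplicher and Roberts [DR89] showed that a symmetric monoidal C\*-category with duals and scalars $\mathbb C$ embeds in finite dimensional super Hilbert spaces; see also [Bae97, HM06]. Deligne [Del90, Del02] proved the algebraic counterpart, assuming duals and a growth condition.

Much less is known without duals. Every small C\*-category embeds in Hilbert spaces [GLR85], but that embedding ignores the tensor. The theorems of Heunen [Heu09] and of Heunen and Kornell [HK22] allow infinite dimensions, but assume that the tensor unit is a generator, which already fails for the representations of a non-trivial compact group. Other work retains duality for a class of maps which behave like Hilbert–Schmidt operators [ABP99, MW26]. Doplicher, Pinzari and Roberts [DPR01] record the general embedding problem for tensor C\*-categories as open.

Our main result, Theorem 4.10, assumes no duals, generators, sums, kernels or growth conditions. Its one hypothesis, which is also necessary, is that a tensor of non-zero maps is non-zero. We call such a category *integral*. Every integral symmetric monoidal C\*-category has a faithful dagger functor $H$ to super Hilbert spaces, with natural symmetric isometries
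$$H(A)\otimes H(B)\longrightarrow H(A\otimes B)$$
which satisfy the Frobenius laws. These isometries are unitary when $H(A)$ is finite dimensional, and in particular when $A$ has a dual. The Doplicher–Roberts embedding theorem is therefore a special case. It is not used in the proof.

The isometries cannot always be made unitary. What they miss are vectors annihilated by every local compact operator, that is, infinitely entangled states of the kind studied in [KSW03]. In Section 5 we show that such states realize every commuting operator correlation. By [JNVWY20], a strong monoidal embedding can then fail to exist even into an ultrapower of super Hilbert spaces. Thus the †-isomix functors of [CCS21] support a general embedding theorem, while strong monoidal functors do not.

The method applies to the linear setting as well. Theorem 3.4 shows, with no positivity assumption, that a complex †-isomix category is integral exactly when it embeds in Chu spaces of super vector spaces over a field with involution. Theorem 4.13 combines the two constructions for MUCs.

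The proofs adjoin points freely and then evaluate the new scalars. Several ingredients are classical. Indeterminate points in monoidal categories are studied in [HT12], and the passage from points and copoints to Chu spaces goes back to [LS91]. The choice between even and odd points is made as in [Del02]. We find evaluations by the argument behind Krivine's theorem on archimedean semirings [Kri64, BLP66], which was applied to Hermitian squares in [PS10]. The step that takes the place of duals is Lemma 4.5. It derives positivity of arbitrary diagrams from positivity in the given category, by attaching many copies of a point and symmetrizing. It is related to the symmetric extensions of [DPS04].

**Notation.** We follow [CCS21]. Composition is in diagrammatic order, par is written $\oplus$, the mix map is $\mathsf m$, and the mixor is $\mathsf{mx}$. Direct sums are written $\boxplus$. All categories and functors are symmetric, and the categories to be represented are small. They are also **complex**: hom-sets are complex vector spaces, composition and both tensors are bilinear, and the dagger is conjugate linear. Functors are linear on hom-sets.

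## 2. Points and copoints

This section explains how an evaluation of scalars turns a †-isomix category into a category of vector spaces.

### 2.1. Circuits and integrality

Let $\mathbb X$ be a †-isomix category [CCS21, §3.2]. By a **representation** of $\mathbb X$ we mean a †-isomix functor out of it [CCS21, §§3.1, 3.4]. This is a functor $F$ with monoidal and comonoidal laxors
$$m_\otimes:F(A)\otimes F(B)\to F(A\otimes B),\qquad n_\oplus:F(A\oplus B)\to F(A)\oplus F(B)$$
satisfying the Frobenius laws [F.1] and [F.2]. It preserves the units, the mix map and the dagger up to coherent isomorphism.

For lists of objects $\Gamma$ and $\Delta$, write $\mathbb X(\Gamma;\Delta)$ for the maps from the tensor of $\Gamma$ to the par of $\Delta$. We may permute the wires of such maps, cut two of them along one wire, or **juxtapose** them:
$$f\odot g:=(f\otimes g)\,\mathsf{mx}.$$
The result of a sequence of these operations depends only on the acyclic circuit it draws [BCST96, CS97a]. The dagger reflects circuits and respects all three operations [CCS21, §3.2].

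We suppress coherence isomorphisms and identify $\bot$ with $\top$ along $\mathsf m$. The **scalars** $\mathbb X(\top,\top)$ form a commutative $*$-algebra. In a †-SMC, juxtaposition is the tensor.

**Definition 2.1.** $\mathbb X$ is **integral** if $1_\top\ne0$ and $f\odot g\neq0$ whenever $f,g\neq 0$. A map $f$ is **nilpotent** if $f^{\odot n}=0$ for some $n$.

A circuit containing a nilpotent map $f$ is nilpotent, because its $n$th power is obtained from $f^{\odot n}$ by cuts and juxtapositions.

### 2.2. Parity

Let $\mathbb X^s$ have objects $(A,p)$ with $p\in\mathbb Z/2$. The maps $(A,p)\to(B,q)$ are $\mathbb X(A,B)$ if $p=q$, and zero otherwise. Both tensors add parities and the dagger keeps them. Both symmetries are multiplied by $(-1)^{pq}$, and all other structure is that of $\mathbb X$. This is a †-isomix category containing $\mathbb X$ in parity $0$, and it is integral when $\mathbb X$ is.

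An **extension** of $\mathbb X$ is a †-isomix category $\mathbb Y$ with a functor $\mathbb X^s\to\mathbb Y$ which is the identity on objects and strictly preserves the structure.

Put $\Pi^p=(\top,p)$ and $\Pi=\Pi^1$. The coherence maps of $\mathbb X$ identify $\Pi^p\otimes\Pi^q$ and $\Pi^p\oplus\Pi^q$ with $\Pi^{p+q}$, and $\Pi^\dagger$ with $\Pi$. In any extension, tensoring with $\Pi$ is an equivalence, so endomorphisms of $\Pi$ may be identified with scalars. The symmetry on two copies of $\Pi$ is $-1$. Hence every map $u:\top\to\Pi$ or $u:\Pi\to\top$ satisfies $u\odot u=-u\odot u$, and is nilpotent.

**Definition 2.2.** In an extension, a **point** of $A$ of parity $p$ is a map $\Pi^p\to A$, and a **copoint** is a map $A\to\Pi^p$. Let $P_n=\frac1{n!}\sum_{\sigma\in S_n}\sigma$ and $\mathrm{Sym}^n f=P_nf^{\odot n}$. The map $f$ is **bosonic** if $\mathrm{Sym}^nf\neq0$ for all $n$.

**Lemma 2.3.** *If $f$ is not nilpotent, then $f$ or $f\otimes 1_\Pi$ is bosonic.*

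*Proof.* Otherwise, for some $n$, both the symmetrizer and the antisymmetrizer of $S_n$ annihilate $f^{\odot n}$. Take $N\ge n^2$. Permutations commute with $f^{\odot N}$, so its annihilator in $\mathbb C[S_N]$ is a two-sided ideal, and this ideal contains both idempotents. Every Young diagram with $N$ boxes has a row or a column of length at least $n$. By the branching rule, one of the two idempotents is therefore non-zero in each irreducible representation of $S_N$. So the ideal is all of $\mathbb C[S_N]$, and $f^{\odot N}=0$. ∎

### 2.3. Dual pairs

Let $K\supseteq\mathbb C$ be a field with an involution extending complex conjugation. A **dual pair** $V$ consists of $\mathbb Z/2$-graded $K$-vector spaces $V^+$ and $V^-$ with a non-degenerate bilinear pairing, under which opposite parities are orthogonal. A map $V\to W$ is an even linear map $V^+\to W^+$ which has a transpose $W^-\to V^-$.

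Put $(V\otimes W)^+=V^+\otimes_K W^+$. Let $(V\otimes W)^-$ consist of the bilinear forms $z$ with $z(v,-)\in W^-$ and $z(-,w)\in V^-$ for all $v,w$. Put
$$V^*=(V^-,V^+),\qquad V\oplus W=(V^*\otimes W^*)^*,\qquad V^\dagger=(\overline{V^-},\overline{V^+}),$$
and let the symmetries carry the usual signs. This gives a $*$-autonomous †-isomix category $\mathsf{Pair}_K$. It is the graded version of the Chu spaces of [CCS21, §4.4.2], restricted to the non-degenerate objects, which are closed under both tensors [Bar96].

### 2.4. The functor of points

Let $\mathbb Y$ be an extension of $\mathbb X$ with scalars $S$. A **character** is a unital $*$-homomorphism $\chi:S\to K$.

Pair a point $a$ and a copoint $a'$ of $A$ by $\langle a,a'\rangle=\chi(aa')$ if their parities agree, and by $0$ otherwise. Extend scalars to $K$, and call a vector **null** if it pairs to zero with everything. Nilpotent points and copoints are null. Dividing by the null vectors gives a dual pair $F_\chi(A)$. Maps act on these pairs by composition, and a scalar $s$ acts as $\chi(s)$.

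**Proposition 2.4.** *$F_\chi:\mathbb Y\to\mathsf{Pair}_K$ is a representation, and $m_\otimes$ is injective.*

*Proof.* Write $F=F_\chi$. Let $m_\otimes$ send points $a$ and $b$, of parities $p$ and $q$, to the point $a\otimes b$. For a copoint $z$ of $A\otimes B$ there is a unique copoint $z_a$ of $B$ with $1_{\Pi^p}\otimes z_a=(a\otimes1)z$, and then
$$\langle a\otimes b,z\rangle=\langle b,z_a\rangle .$$
The same holds in the other variable. So $m_\otimes$ respects null vectors and has a transpose. It is natural, associative and unital because $\otimes$ is. It is symmetric because $(a\otimes b)c_\otimes=(-1)^{pq}\,b\otimes a$. It is injective because
$$\langle a\otimes b,\mathsf{mx}(a'\oplus b')\rangle=\langle a,a'\rangle\langle b,b'\rangle.$$
Dually, $n_\oplus$ is the transpose of $(a',b')\mapsto a'\oplus b'$.

The law [F.1] compares two maps $F(A)\otimes F(B\oplus C)\to F(A\otimes B)\oplus F(C)$. Such a map is determined by its matrix elements at points $a,\psi$ and copoints $z,c'$. For the two maps in question, these are the values of $\chi$ on
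$$(a\otimes\psi)\,\partial^L(z\oplus c')\qquad\text{and}\qquad \psi\,(z_a\oplus c').$$
They agree by naturality of $\partial^L$. The law [F.2] is the mirror image.

The even points and copoints of $\top$ are the scalars, and the odd ones are null. Hence $F(\top)=F(\bot)=(K,K)$, and $F(\mathsf m)$ is the identity.

The dagger exchanges points of $A^\dagger$ with copoints of $A$, and conversely. It is conjugate linear and conjugates the pairing, so it gives a natural isomorphism $F(A^\dagger)\to F(A)^\dagger$. On points and copoints, the conditions [P.1], [P.2] and [†-isomix] of [CCS21, §3.4] reduce to $(a\otimes b)^\dagger=a^\dagger\oplus b^\dagger$, its dual, $1^\dagger=1$ and $a^{\dagger\dagger}=a$. ∎

## 3. Adjoining points

The functor $F_\chi$ is only useful when there are enough points. In this section we adjoin them freely, and obtain the representation theorem for †-isomix categories.

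### 3.1. The polynomial construction

Let $\mathbb D$ be a †-isomix category. Let $\Xi$ be a totally ordered set of **variables** $x$, each with a type $|x|\in\mathbb D$. For a finitely supported $d:\Xi\to\mathbb N$, let $\Gamma_d$ be the list with $d_x$ copies of $|x|$ for each $x$, and let $S_d=\prod_xS_{d_x}$. Define
$$\mathbb D[\Xi](\Gamma;\Delta)=\mathop{\boxplus}_{d,e}\ \mathbb D(\Gamma,\Gamma_d\,;\,\Delta,\Gamma_e^\dagger)_{S_d\times S_e},$$
where the subscript denotes coinvariants.

Thus a map of **bidegree** $(d,e)$ is a map of $\mathbb D$ with extra inputs labelled by variables $x$ and extra outputs labelled by their daggers $x^\dagger$. In characteristic zero, such a class vanishes exactly when the average of a representative over $S_d\times S_e$ vanishes. The identity of $|x|$ represents an even point $x:\top\to|x|$.

**Lemma 3.1.** *$\mathbb D[\Xi]$ is a †-isomix category containing $\mathbb D$ in bidegree $(0,0)$. It is a †-SMC if $\mathbb D$ is.*

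*Proof.* Perform cuts and permutations in $\mathbb D$, carrying the labelled wires along. This gives a symmetric polycategory, since each axiom is an equality of circuits in $\mathbb D$. The tensors and units of $\mathbb D$ represent it in each bidegree, so it is a linearly distributive category [CS97]. The map $\mathsf m$ is still invertible, so it is isomix [CS97a, Lemma 6.6]. Reflection of circuits, which exchanges $d$ and $e$, extends the dagger and respects cuts. Its coherence diagrams lie in $\mathbb D$. If the two tensors of $\mathbb D$ coincide, then so do those of $\mathbb D[\Xi]$. ∎

**Lemma 3.2.** *Let $g$ and $h$ be maps of $\mathbb D[\Xi]$.*

1. *If $\mathbb D$ is integral, and $g,h$ are non-zero and have no variable in common, then $g\odot h\ne0$.*
2. *Suppose $g:A\to B$, and let $x,y$ be distinct variables of types $A,B^\dagger$ which do not occur in $g$. Then $(xgy^\dagger)^n=0$ if and only if $\mathrm{Sym}^ng=0$.*

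*Proof.* (1) Choose a non-zero homogeneous component of each map. As the variables are disjoint, the juxtaposition of these components is a homogeneous component of $g\odot h$. Its averaged representative is the juxtaposition of their averaged representatives, which is non-zero.

(2) Adjoin $x$ and $y$ after the other variables. Then $(xgy^\dagger)^n$ is represented by $g^{\odot n}$, whose average is $P_ng^{\odot n}P_n=\mathrm{Sym}^ng$. ∎

**Lemma 3.3.** *Suppose $\mathbb D$ is integral and $\Xi$ has infinitely many variables of each type. Then the nilpotent scalars of $\mathbb D[\Xi]$ form a prime ideal.*

*Proof.* Let $S$ be the ring of scalars, which is non-zero, and suppose $st$ is nilpotent. For each variable $x$ occurring in $s$ or $t$, choose a fresh variable $x'$ of the same type. Let $t'$ be the corresponding renaming of $t$.

Substituting $(1-\lambda)x+\lambda x'$ for $x$, and likewise for $x^\dagger$, defines a homomorphism $S\to S[\lambda]$. So $s(\lambda)t(\lambda)$ is nilpotent. For each prime $\mathfrak p$ of $S$, one of the two factors vanishes in the domain $(S/\mathfrak p)[\lambda]$. Hence $st'=s(0)t(1)$ lies in every prime, and $s^nt'^n=0$ for some $n$. By Lemma 3.2(1), $s^n=0$ or $t^n=0$. ∎

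### 3.2. Representing †-isomix categories

**Theorem 3.4.** *A †-isomix category $\mathbb X$ is integral if and only if it has a faithful representation $F:\mathbb X\to\mathsf{Pair}_K$ for some $K$. In that case $F$ can be chosen so that $m_\otimes:F(A)\otimes F(B)\to F(A\otimes B)$ is*

1. *always injective;*
2. *an isomorphism whenever $F(A)$ is finite dimensional;*
3. *of weakly dense image, meaning that its transpose is injective, whenever $B$ has a linear dual.*

*Proof.* The category $\mathsf{Pair}_K$ is integral, and a representation satisfies $m_\otimes F(f\odot g)n_\oplus=F(f)\odot F(g)$ [CCS21, §3.1]. So integrality is necessary.

Conversely, let $\mathbb Y=\mathbb X^s[\Xi]$, with infinitely many variables of each type. By Lemma 3.3, its scalars modulo nilpotents form a domain with involution. Let $K$ be the field of fractions, $\chi$ the canonical character, and $F=F_\chi$. We claim that, for every map $g:A\to B$ of $\mathbb Y$,
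$$F(g)=0\quad\Longrightarrow\quad g\text{ is nilpotent.}\tag{$*$}$$
Indeed, if $g$ is not nilpotent, then some $g\otimes1_{\Pi^p}$ is bosonic by Lemma 2.3. For fresh $x$ and $y$, the scalar $s=x(g\otimes1)y^\dagger$ is not nilpotent, by Lemma 3.2(2). Tensoring $x$ and $y^\dagger$ with $\Pi^p$ gives a point $a$ and a copoint $b'$ with $\langle ag,b'\rangle=\chi(s)\ne0$.

As $\mathbb X$ has no non-zero nilpotent maps, $F$ is faithful on $\mathbb X$. Part (1) is in Proposition 2.4.

For (2), choose points $a_i$ forming a basis of $F(A)^+$. Clearing denominators in the dual basis gives copoints $a_i'$ and a scalar $s$ with $\chi(s)\ne0$ and $\langle a_i,a_j'\rangle=\chi(s)\delta_{ij}$. Then $g=s1_A-\sum_ia_i'a_i$ has $F(g)=0$. By $(*)$, $g\otimes1_B$ is nilpotent.

For a point $\psi$ of $A\otimes B$, define points $\psi_i$ of $B$ by $1\otimes\psi_i=\psi(a_i'\otimes1)$. Since $\psi(g\otimes1)$ is null, we have $\chi(s)\psi=\sum_ia_i\otimes\psi_i$ in $F(A\otimes B)^+$. Each $\psi\mapsto\psi_i$ has the transpose $b'\mapsto a_i'\otimes b'$. So the monomorphism $m_\otimes$ has a section in $\mathsf{Pair}_K$, and is invertible.

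For (3), after clearing denominators, it suffices to show that a copoint $z:A\otimes B\to\Pi^r$ which is orthogonal to every $a\otimes b$ is null. Transpose it to $\hat z:A\to B^*\oplus\Pi^r$. The copoints of $B^*\oplus\Pi^r$ are the transposes of the points of $B$, so $F(\hat z)=0$. By $(*)$, $\hat z$ is nilpotent. As $z$ is a circuit containing $\hat z$, it is null. ∎

Thus in a $*$-autonomous model the tensor is always represented by a completion of the algebraic tensor product. If a Schur functor annihilates $A$, then it annihilates $F(A)^+$ by (1), so $F(A)$ is finite dimensional. When this holds for every object, $F$ is strong by (2). That is the situation of Deligne's theorem [Del02].

## 4. Positivity and unitary categories

The field in Theorem 3.4 is large and carries no notion of positivity. The goal of this section is to obtain complex scalars and Hilbert spaces.

### 4.1. C\*-unitary categories

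A unitary category is equivalent to a †-SMC [CCS21, §5.2], which we take to be strict.

**Definition 4.1.** A **C\*-unitary category** is a strict †-SMC which is a C\*-category. That is, its hom-sets are Banach spaces, $\|fg\|\le\|f\|\|g\|$, $\|ff^\dagger\|=\|f\|^2$, and each $ff^\dagger$ is positive.

These are the symmetric monoidal C\*-categories. We use the following standard facts [GLR85]. Dagger functors between C\*-categories are contractive, and they are isometric when faithful. Closed ideals are closed under the dagger, and quotients by them are C\*-categories. In particular $\|f\otimes g\|\le\|f\|\|g\|$. A tensor of positive maps is positive, as one sees by taking square roots.

An **embedding** is a faithful strict monoidal dagger functor. An integral C\*-unitary category has scalars $\mathbb C$, since its scalars form a commutative C\*-algebra without zero divisors.

**Lemma 4.2.** *Let $\mathbb Y$ be a strict †-SMC, and let $G:\mathbb Y\to\mathsf{Hilb}$ be a dagger functor, not assumed monoidal. Suppose that $\|f\|:=\sup_Z\|G(f\otimes1_Z)\|$ is always finite. Then the separated completion of $\mathbb Y$ in this seminorm is a C\*-unitary category.*

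*Proof.* The seminorm is the operator norm under the dagger functor $\boxplus_ZG(-\otimes Z)$, so the completion is a C\*-category. By definition $\|f\otimes1_Z\|\le\|f\|$, and $1_Z\otimes f$ differs from $f\otimes 1_Z$ by unitaries. So the tensor extends by continuity. ∎

**Lemma 4.3.** *Let $\mathbb D\to\mathbb E$ be an embedding of C\*-unitary categories, with $\mathbb D$ integral. Then $\mathbb E$ has an integral quotient in which $\mathbb D$ still embeds.*

*Proof.* Call a closed ideal a tensor ideal if it is stable under tensoring with arbitrary maps. If a tensor ideal $J$ meets $\mathbb D$ only in zero, then each $f\in\mathbb D$ has distance $\|f\|$ from $J$. This property passes to the closure of the union of a chain. By Zorn's lemma there is a maximal such ideal. After dividing by it, we may assume that every non-zero tensor ideal contains a non-zero map of $\mathbb D$.

Suppose $f\otimes g=0$ with $f,g\neq0$. The tensor ideal $\{f':f'\otimes g=0\}$ contains a non-zero $u\in\mathbb D$. The tensor ideal $\{g':u\otimes g'=0\}$ then contains a non-zero $v\in\mathbb D$. This contradicts the integrality of $\mathbb D$. ∎

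Taking for $\mathbb D$ the one-object category $\mathbb C$, we see that every non-zero C\*-unitary category has an integral quotient.

### 4.2. Positive characters

Fix a C\*-unitary category $\mathbb D$ and a set of variables $\Xi$. For each $x$, fix a self-adjoint $k_x:|x|\to|x|$ in $\mathbb D$, with positive part $e_x$. Assume that
$$\bigotimes_{x\in\Xi_0}\mathrm{Sym}^ne_x\neq0\qquad\text{for all finite }\Xi_0\subseteq\Xi\text{ and all }n.\tag{B}$$

We write $\Gamma_d$ also for the tensor of that list, and $x^d:\top\to\Gamma_d$ for the corresponding tensor of variables. Every map of $\mathbb D[\Xi]$ is a finite sum of composites $(1\otimes x^d)\,f\,(1\otimes x^e)^\dagger$ with $f\in\mathbb D$.

An even point is **holomorphic** if it is a finite sum of points $x^df$ with $f\in\mathbb D$, so that it involves no $x^\dagger$. For any even point $a$, put $|a|^2=aa^\dagger$.

**Lemma 4.4.** *There is a character $\chi$ from the scalars of $\mathbb D[\Xi]$ to $\mathbb C$ such that $\chi(xx^\dagger)=1$ and $\chi(xk_xx^\dagger)\ge0$ for all $x$, and $\chi(|a|^2)\geq0$ for all holomorphic $a$.*

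*Proof.* Let $S$ be the ring of scalars, and let $R$ be the self-adjoint part of $S/(xx^\dagger-1:x\in\Xi)$. Let $\Sigma\subseteq R$ consist of the finite sums of elements $\kappa|a|^2$, where $a$ is holomorphic and $\kappa$ is a possibly empty product of scalars $xk_xx^\dagger$. Then $\Sigma$ contains the non-negative reals. It is closed under products, because $|a|^2|b|^2=|a\otimes b|^2$.

*Step 1: for each $r\in R$ there is a real $\lambda$ with $\lambda+r\in\Sigma$.* Every $r$ is a sum of elements $s+s^\dagger$ with $s=x^df(x^e)^\dagger$, and in $R$ we have
$$1+\|f\|^2+s+s^\dagger=|x^df+x^e|^2+\bigl|x^d(\|f\|^2-ff^\dagger)^{1/2}\bigr|^2 .$$

*Step 2: $-1\notin\Sigma$.* Suppose that in $S$
$$1+\sum_j\kappa_j|a_j|^2=\sum_xs_x(xx^\dagger-1).$$
Keep only the components whose bidegree has the form $(d,d)$. This replaces $|a_j|^2$ by the sum of the squares of the homogeneous components of $a_j$. So we may assume that $a_j=x^{d_j}f_j$, and that each $s_x$ has only such components.

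Let $\Xi_0$ be the finite set of variables involved. Let $n$ exceed all degrees occurring in the individual terms, and let $\nu$ take the value $n$ on $\Xi_0$ and $0$ elsewhere. Multiply each component of bidegree $(d,d)$ by $\prod_{x\in\Xi_0}(xx^\dagger)^{n-d_x}$. This linear operation annihilates the right hand side and leaves an identity in bidegree $(\nu,\nu)$. Averaging gives
$$P+\sum_jPT_jP=0\qquad\text{in }\mathbb D(\Gamma_\nu,\Gamma_\nu).$$
Here $P$ is the symmetrizer of $S_\nu$. Up to reordering of factors, $T_j$ is a tensor of $f_jf_j^\dagger$, some copies of the $k_x$, and an identity.

The map $E=\bigotimes_{x\in\Xi_0}e_x^{\otimes n}$ commutes with $P$. Since $e_xk_xe_x=e_x^3\geq0$, each $ET_jE$ is positive. Multiplying the identity on both sides by $E$ therefore gives a vanishing sum of positive maps. Hence $EPE=0$, and so $PE=0$. This contradicts (B).

*Step 3: construction of $\chi$.* By the first two steps, $q(r)=\inf\{\lambda:\lambda-r\in\Sigma\}$ is finite and sublinear. Any linear functional $\omega\le q$ satisfies $\omega(1)=1$ and $\omega(\Sigma)\ge0$. So the convex set of functionals with these two properties is non-empty, by the Hahn–Banach theorem. It is compact in the pointwise topology by Step 1. Let $\omega$ be an extreme point.

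Take $t\in\Sigma$, rescaled so that $1-t\in\Sigma$. We claim that $\omega(tr)=\omega(t)\omega(r)$ for all $r$. If $\omega(t)=0$, this follows from $t(\lambda\pm r)\in\Sigma$ for large $\lambda$. If $\omega(t)=1$, apply the same argument to $1-t$. Otherwise $\omega$ is a proper convex combination of
$$r\mapsto\frac{\omega(tr)}{\omega(t)}\qquad\text{and}\qquad r\mapsto\frac{\omega((1-t)r)}{\omega(1-t)},$$
and the claim follows from extremality. As $\Sigma$ spans $R$, the functional $\omega$ is multiplicative. Its complexification is the required $\chi$. ∎

For a point which involves some $x^\dagger$, the scalar $|a|^2$ is represented by a partial transpose of a positive map, and this need not be positive in $\mathbb D$. Nevertheless, no further condition on $\chi$ is required.

**Lemma 4.5.** *The character of Lemma 4.4 satisfies $\chi(|a|^2)\ge0$ for every even point $a$ of $\mathbb D[\Xi]$.*

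*Proof.* We calculate modulo the relations $xx^\dagger=1$. Write $a:\top\to A$ as $\sum_jb_j(1_A\otimes y_j^\dagger)$, where each $b_j$ is holomorphic and each $y_j$ is a tensor of variables. Let $y:\top\to B$ be the tensor of all the $y_j$. Tensor each $b_j$ with the $y_l$ for $l\ne j$, reorder the factors, and sum. This gives a holomorphic $b:\top\to A\otimes B$ with
$$a=b\,(1_A\otimes y^\dagger),\qquad yy^\dagger=1.$$

Now consider the holomorphic points
$$b_n=(b\otimes y^{\otimes n})(1_A\otimes P_{n+1}).$$
The scalar $|b_n|^2$ is the average over $\sigma\in S_{n+1}$ of $(b\otimes y^{\otimes n})(1\otimes\sigma)(b\otimes y^{\otimes n})^\dagger$. If $\sigma$ fixes the first copy of $B$, this term is $|b|^2$. Otherwise the $B$ wire of $b$ ends in a $y^\dagger$, and the $B$ wire of $b^\dagger$ starts at a $y$, so the term is $|a|^2$. Therefore
$$0\le\chi(|b_n|^2)=\frac1{n+1}\,\chi(|b|^2)+\frac n{n+1}\,\chi(|a|^2).$$
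Let $n$ tend to infinity. ∎

**Proposition 4.6.** *Assume (B). Then $\mathbb D[\Xi]$ has a separated completion $\mathbb E$ which is a C\*-unitary category with scalars $\mathbb C$, and in which $xx^\dagger=1$ and $xk_xx^\dagger\ge0$ for all $x$.*

*Proof.* By Lemma 4.5, $\chi(ab^\dagger)$ is a positive semidefinite form on the even points of each object $Z$. Let $G(Z)$ be the associated Hilbert space. Maps act on points by composition, and the dagger gives formal adjoints.

For $f\in\mathbb D$, the map $f\otimes1_Z$ acts with norm at most $\|f\|$, because $\|f\|^2-ff^\dagger$ has the form $hh^\dagger$. A variable tensored with identities acts as an isometry, so its dagger acts as a contraction. Hence Lemma 4.2 applies to $G$. A scalar $s$ acts on every $G(Z)$ as $\chi(s)$, and $G(\top)=\mathbb C$. So the completion has scalars $\mathbb C$, and $s=\chi(s)$ there. ∎

### 4.3. Well-pointed extensions

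From now on $\mathbb U$ is a C\*-unitary category, and its extensions are required to be C\*-unitary.

**Definition 4.7.** An extension $\mathbb W$ of $\mathbb U$ is **well-pointed** if its scalars are $\mathbb C$ and, for every non-zero map $f$ of $\mathbb W$, there is a point $a$ with $af\ne0$.

**Proposition 4.8.** *Every integral extension $\mathbb D$ of $\mathbb U$ embeds in a well-pointed extension.*

*Proof.* Let $f:A\to B$ be a non-zero map of $\mathbb D$, and put $k=ff^\dagger-\|f\|^2/4$. The positive part of $k$ is non-zero, hence not nilpotent. By Lemma 2.3 there is a parity $p$ for which the positive part of $k\otimes1_{\Pi^p}$ is bosonic. Take one variable $x$ for each $f$, of type $A\otimes\Pi^p$, and set $k_x=k\otimes1_{\Pi^p}$. Condition (B) holds by integrality.

In the category $\mathbb E$ of Proposition 4.6, the point $a=x\otimes1_{\Pi^p}$ of $A$ satisfies
$$aa^\dagger=1,\qquad aff^\dagger a^\dagger\ge\|f\|^2/4 .$$
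In particular $\mathbb D$ embeds in $\mathbb E$. By Lemma 4.3 it embeds in an integral quotient $\mathbb D'$ of $\mathbb E$. The displayed relations concern scalars, so they still hold in $\mathbb D'$.

Iterate to obtain $\mathbb D\subseteq\mathbb D'\subseteq\mathbb D''\subseteq\cdots$, and let $\mathbb W$ be the completion of the union. Its scalars are $\mathbb C$. Given $f\in\mathbb W$ of norm one, choose $g$ in the union with $\|f-g\|<1/4$. The next stage contains a unit point $a$ with $\|ag\|\ge\|g\|/2>3/8$. So $af\neq0$. ∎

Let $\mathsf{sHilb}$ be the category of $\mathbb Z/2$-graded Hilbert spaces and even bounded maps, with the Hilbert tensor product and the signed symmetry.

Let $\mathbb W$ be well-pointed. A map $u:\top\to\Pi$ has $(uu^\dagger)^2=0$, so it is zero. Hence
$$H(A)=\mathbb W(\top,A)\boxplus\mathbb W(\Pi,A),\qquad (a,b)=ab^\dagger,$$
defines a super Hilbert space. It is complete because the C\*-norm of a point is its Hilbert norm.

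For points $\psi$ of $A\otimes B$ and $a$ of $A$, define the point $\psi_a$ of $B$ by $1\otimes\psi_a=\psi(a^\dagger\otimes1)$. Then $(\psi,a\otimes b)=(\psi_a,b)$.

**Proposition 4.9.** *Let $\mathbb W$ be well-pointed.*

1. *$H:\mathbb W\to\mathsf{sHilb}$ is a faithful representation. It satisfies $H(f^\dagger)=H(f)^\dagger$, the laxor $m_\otimes$ is an isometry, and $n_\oplus=m_\otimes^\dagger$.*
2. *Every even compact operator on $H(A)$ comes from a map of $\mathbb W$. There is an orthogonal decomposition*
$$H(A\otimes B)=\bigl(H(A)\otimes H(B)\bigr)\boxplus N(A,B),$$
*where $N(A,B)$ consists of the vectors annihilated by $k\otimes1_B$ for all such compact $k$.*
3. *If $H(A)$ is finite dimensional, then $N(A,B)=0$ for all $B$. This is the case whenever $A$ has a dual.*

*Proof.* (1) The functor is faithful by well-pointedness, and $(af,b)=(a,bf^\dagger)$. Moreover $(a\otimes b,a'\otimes b')=(a,a')(b,b')$, so $m_\otimes$ extends to an isometry. The remaining laws are equalities of matrix elements. They are those of Proposition 2.4, with $\chi$ the identity.

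(2) For points $a,a'$ of equal parity, $H(a^\dagger a')$ is the corresponding operator of rank at most one. As $H$ is isometric, its image contains the closed span of these operators, which consists of all even compact operators. Now $\psi(a^\dagger a'\otimes1)=a'\otimes\psi_a$. So $\psi$ is annihilated by all compact operators on $H(A)$ exactly when every $\psi_a$ vanishes. This says that $\psi$ is orthogonal to every $a\otimes b$.

(3) If $H(A)$ is finite dimensional, then $1_A$ is compact. If $A$ has a dual, then so does $H(A)$, because Frobenius functors preserve duals [CCS21, §3.1]. The snake equation then expresses the identity of $H(A)$ as a product of Hilbert–Schmidt operators, so $H(A)$ is finite dimensional. ∎

### 4.4. The embedding theorem

**Theorem 4.10.** *For a C\*-unitary category $\mathbb U$ the following are equivalent:*

1. *$\mathbb U$ is integral;*
2. *$\mathbb U$ embeds in a well-pointed extension;*
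3. *there is a faithful representation $H:\mathbb U\to\mathsf{sHilb}$ with $H(f^\dagger)=H(f)^\dagger$ and isometric laxors $m_\otimes$.*

*In that case $H$ can be chosen so that $m_\otimes:H(A)\otimes H(B)\to H(A\otimes B)$ is unitary whenever $H(A)$ is finite dimensional, and in particular whenever $A$ has a dual.*

*Proof.* For (1)⇒(2), apply Proposition 4.8 to $\mathbb U^s$. Proposition 4.9 gives (2)⇒(3) and the last statement. For (3)⇒(1), note that $H(\top)\cong\mathbb C$, and that $m_\otimes H(f\otimes g)=(H(f)\otimes H(g))m_\otimes$ is non-zero when $f$ and $g$ are. ∎

**Corollary 4.11** (Doplicher–Roberts). *If $\mathbb U$ has duals and scalars $\mathbb C$, then it has a faithful strong monoidal dagger functor to finite dimensional super Hilbert spaces.*

*Proof.* Non-zero maps $f,g$ transpose to non-zero even points $a,b$, and $|a\otimes b|^2=|a|^2|b|^2\ne0$. So $f\otimes g\ne0$, and Theorem 4.10 applies. ∎

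Without integrality, one can say exactly how much of a map these representations detect. The answer has the form of Gelfand's spectral radius formula.

**Corollary 4.12.** *For any map $f$ of any C\*-unitary category $\mathbb U$,*
$$\sup_{\mathbb W}\|H(f)\|=\lim_{n\to\infty}\|f^{\otimes n}\|^{1/n},$$
*where $\mathbb W$ ranges over the well-pointed extensions of $\mathbb U$, and an empty supremum is $0$.*

*Proof.* The limit $r$ exists by submultiplicativity. Since the laxors are isometries, $\|H(f)\|^n\le\|f^{\otimes n}\|$.

Conversely, let $0<t<r$, and let $e$ be the positive part of $k=ff^\dagger-t^2$. Suppose $e^{\otimes N}=0$. Consider the $n$ commuting copies of $ff^\dagger$ on the $n$th tensor power of the domain of $f$. At each point of their joint spectrum, fewer than $N$ of them exceed $t^2$. Hence $\|f^{\otimes n}\|\le\|f\|^Nt^{n-N}$ for $n\ge N$, which contradicts $t<r$.

So $e$ is not nilpotent. By Lemma 2.3, condition (B) holds in $\mathbb U^s$ for a single variable with $k_x=k\otimes1_{\Pi^p}$, for a suitable $p$. Proposition 4.6 gives an extension containing a unit point $a$ with $\|af\|\ge t$. Pass to an integral quotient and apply Proposition 4.8. ∎

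### 4.5. Mixed unitary categories

Let $M:\mathbb U\to\mathbb X$ be a MUC [CCS21, §5.5]. We say that the core **generates** if, for each non-zero $f:A\to B$, there is a map $u:M(U)\to A$ with $uf\ne0$. For example, the finite matrices generate the finiteness matrices of [CCS21, §3.5.2].

**Theorem 4.13.** *Let $M:\mathbb U\to\mathbb X$ be a MUC in which $M$ is full and faithful and $\mathbb U$ is an integral C\*-unitary category. Then there is a representation $F:\mathbb X\to\mathsf{Pair}_{\mathbb C}$ with*
$$F(M(U))\cong\bigl(H(U),\overline{H(U)}\bigr)$$
*naturally in $U$, where $H$ is as in Theorem 4.10. If the core generates, then $F$ is faithful.*

*Proof.* Let $\mathbb W$ be the well-pointed extension defining $H$. Take one variable for each even point of $\mathbb W$. As $M$ is a strong †-isomix functor which is full and faithful, it induces a full and faithful functor $\mathbb U^s[\Xi]\to\mathbb X^s[\Xi]$ which respects cuts, juxtaposition and the dagger. In particular these two categories have the same scalars.

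Substituting each point for its variable gives a functor $\mathbb U^s[\Xi]\to\mathbb W$, which is surjective on points and copoints of both parities. Let $\chi$ be its effect on scalars, and let $F$ be the restriction of $F_\chi$ to $\mathbb X$. The pairing of points and copoints of $M(U)$ is then their composition in $\mathbb W$. This gives the stated isomorphism.

Suppose the core generates and $f\ne0$. Choose $u:M(U)\to A$ with $uf\neq0$. Applying the same property to $(uf)^\dagger$ gives $v:B\to M(V)$ with $ufv\ne0$. Then $ufv=M(h)$ for some $h\ne0$. Since $H(h)\neq0$, we have $F(f)\ne0$. ∎

## 5. Composite systems

It remains to understand the space $N(A,B)$. We give an intrinsic test for when a state has a component there, and then show that such components cannot be eliminated.

### 5.1. Marginals

The **marginal** of a state $\psi:\top\to A\otimes B$ is the self-adjoint map
$$\rho_\psi=(1_A\otimes\psi)(c_\otimes\otimes1_B)(1_A\otimes\psi^\dagger):A\to A .$$
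It is the cut of $\psi$ and $\psi^\dagger$ along $B$, so no trace is needed to define it. A category has **faithful marginals** if $\rho_\psi=0$ implies $\psi=0$.

**Proposition 5.1.** *Let $\mathbb U$ embed in a well-pointed extension, and let $\psi:\top\to A\otimes B$ be in $\mathbb U$. Write $\psi=\psi_0+\psi_\infty$, with $\psi_0\in H(A)\otimes H(B)$ and $\psi_\infty\in N(A,B)$. Then both components lie in $\mathbb U$, they do not depend on the extension, and $\rho_{\psi_\infty}=0$.*

*Consequently, $\mathbb U$ has faithful marginals if and only if all its bipartite states lie in the Hilbert tensor product.*

*Proof.* For points $a,b$ of $A$ of parity $p$, naturality of the symmetry gives
$$a\rho_\psi b^\dagger=(-1)^p(\psi_b,\psi_a).$$
The points $\psi_a$ depend only on $\psi_0$. So $H(\rho_\psi)$ is the reduced density operator of $\psi_0$, with its sign reversed on the odd part. In particular it is compact, and it vanishes exactly when $\psi_0$ does. Applied to $\psi_\infty$, this gives $\rho_{\psi_\infty}=0$.

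Let $g_n(t)=\min(1,n|t|)$. The maps $g_n(\rho_\psi)$ lie in $\mathbb U$. They act on $H(A)$ as compact operators, which converge strongly to the support projection of the reduced density operator. By Proposition 4.9(2),
$$\psi_0=\lim_n\psi\,\bigl(g_n(\rho_\psi)\otimes1_B\bigr).$$
This is a norm limit of maps of $\mathbb U$, and those maps do not depend on the extension. ∎

Linear duals give a natural source of faithful marginals. Suppose that, in a MUC, $A$ has a linear dual, and that $gg^\dagger=0$ implies $g=0$ for all maps $g$ into the unitary object $B$. Transposing $\psi$ gives $\hat\psi:A^*\to B$, and $\hat\psi\hat\psi^\dagger$ is the transpose of $\rho_\psi$. So $\rho_\psi=0$ forces $\psi=0$.

### 5.2. Examples

#### 5.2.1. Ultrapowers

Fix a non-principal ultrafilter on $\mathbb N$. The ultrapower of $\mathsf{sHilb}$ has sequences of super Hilbert spaces as objects. Its maps are bounded sequences, modulo those which tend to zero along the ultrafilter. It is integral, since $\|f\otimes g\|=\|f\|\|g\|$.

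The normalized cups of $\mathbb C^n\otimes\mathbb C^n$ define a unit state whose marginal has norm $\lim1/n=0$. So states with $\psi=\psi_\infty$ arise in the non-standard approach of [GG17] once infinitesimals are discarded.

#### 5.2.2. Commuting operators

A **measurement** is a finite family of projections with sum $1$. Let $\xi$ be a unit vector in a Hilbert space $\mathcal K$. Let $(e^s_i)_i$ and $(f^t_j)_j$ be finitely many measurements on $\mathcal K$, indexed by $s$ and $t$, such that each $e^s_i$ commutes with each $f^t_j$.

Let $\mathbb Y$ be the free complex strict †-SMC on objects $A$ and $B$, measurements $e^s$ on $A$ and $f^t$ on $B$, and a map $\psi:\top\to A\otimes B$. Its objects are words $w$ in $A$ and $B$. A *matching* of $w$ is a partition of its positions into pairs, each containing one $A$ and one $B$. Put
$$G(w)=\mathop{\boxplus}_{\text{matchings }\mu\text{ of }w}\ \bigotimes_{\text{pairs of }\mu}\mathcal K .$$
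The generators act as follows.

- A symmetry relabels positions.
- A projection at a given position acts on the copy of $\mathcal K$ for the pair containing that position.
- The map $\psi$ adds a new pair carrying $\xi$.
- The map $\psi^\dagger$ contracts with $\xi$ if its two positions are paired, and is zero otherwise.

These operators are equivariant under relabelling and satisfy the relations for measurements. Any two of them at disjoint positions commute. For two projections on the same pair, this is the hypothesis on $e^s_i$ and $f^t_j$. In the other cases they act on different pairs, or both composites vanish. These are the defining relations of $\mathbb Y$, so $G$ is a dagger functor.

The generators act as contractions in every context, so Lemma 4.2 applies. The completion is non-zero because $G(\top)=\mathbb C$. Let $\mathbb U_\xi$ be an integral quotient of it. In $\mathbb U_\xi$ we have
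$$\psi\psi^\dagger=1,\qquad\psi(e^s_i\otimes f^t_j)\psi^\dagger=(e^s_if^t_j\xi,\xi),\qquad\rho_\psi=0,$$
since these equations hold under $G$ in every context. For the last one, $\psi^\dagger$ is applied to one old and one new position, and these are never paired.

When $\mathcal K=\mathbb C$, the closed diagrams of $\mathbb U_\xi$ compute the regular character of the infinite symmetric group, which is the point $\gamma=1$ of Thoma's simplex [Tho64].

### 5.3. Correlations

A **correlation** of an integral C\*-unitary category is an array of scalars $\psi(e^s_i\otimes f^t_j)\psi^\dagger$. Here $\psi:\top\to A\otimes B$ is a unit state, and $e^s$ and $f^t$ are finitely many measurements on $A$ and $B$.

The arrays $(e^s_if^t_j\xi,\xi)$ of §5.2.2 are the **commuting operator correlations**. Such an array is a **tensor product correlation** if it can be realized with the two families acting on the two factors of a Hilbert tensor product, of any dimension.

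**Theorem 5.2.** *The correlations of integral C\*-unitary categories are exactly the commuting operator correlations. The correlations of those with faithful marginals are exactly the tensor product correlations.*

*Proof.* By Theorem 4.10, the maps $e^s_i\otimes1$ and $1\otimes f^t_j$ act as commuting projections on $H(A\otimes B)$. The converse is §5.2.2.

With faithful marginals, Proposition 5.1 places $\psi$ in $H(A)\otimes H(B)$, where the measurements act on separate factors. Conversely, any small full monoidal subcategory of $\mathsf{Hilb}$ is integral and has faithful marginals. ∎

**Corollary 5.3.** *There is a finitely generated integral C\*-unitary category which has no monoidal dagger functor with unitary laxors into $\mathsf{sHilb}$, or into any ultrapower of $\mathsf{sHilb}$.*

*Proof.* By [JNVWY20], some commuting operator correlation lies outside the closure of the tensor product correlations. Take the corresponding category $\mathbb U_\xi$. A functor of the stated kind preserves correlations. But unit vectors and measurements in an ultrapower lift to its factors, so the correlations of an ultrapower are limits of tensor product correlations. ∎

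## 6. Conclusion

Positivity and the absence of tensor zero divisors force a dagger symmetric monoidal theory to be a theory of bosonic and fermionic Hilbert spaces. Duals are not needed for this. Their role in the Doplicher–Roberts theorem is to make the spaces finite dimensional, and finite dimensional spaces can only be composed in the usual way.

In infinite dimensions a composite may have an additional summand, on which all local compact operators vanish. This summand can carry any commuting operator correlation. For that reason the general theorem has to use Frobenius functors, which are the morphisms that dagger linear logic provides.

Two questions remain. We have proved an embedding theorem, and have not reconstructed a gauge group: we do not claim that the maps of $\mathbb U$ are all the operators invariant under the automorphisms of $H$. Also, faithful marginals are necessary for a strong monoidal embedding, and by Proposition 5.1 they control the states of $\mathbb U$. A criterion for a strong embedding would also have to control the states obtained by applying maps of $\mathbb U$ to the adjoined points.

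## References

- [ABP99] S. Abramsky, R. Blute and P. Panangaden. Nuclear and trace ideals in tensored ∗-categories. *J. Pure Appl. Algebra* 143, 1999.
- [AC04] S. Abramsky and B. Coecke. A categorical semantics of quantum protocols. *LICS*, 2004.
- [Bae97] J. Baez. Higher-dimensional algebra II: 2-Hilbert spaces. *Adv. Math.* 127, 1997.
- [Bar96] M. Barr. Separability of tensor in Chu categories of vector spaces. *Math. Structures Comput. Sci.* 6, 1996.
- [BCST96] R. Blute, J. R. B. Cockett, R. Seely and T. Trimble. Natural deduction and coherence for weakly distributive categories. *J. Pure Appl. Algebra* 113, 1996.
- [BLP66] F. Bonsall, J. Lindenstrauss and R. Phelps. Extreme positive operators on algebras of functions. *Math. Scand.* 18, 1966.
- [CCS21] J. R. B. Cockett, C. Comfort and P. V. Srinivasan. Dagger linear logic for categorical quantum mechanics. *Log. Methods Comput. Sci.* 17(4:8), 2021.
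- [CH16] B. Coecke and C. Heunen. Pictures of complete positivity in arbitrary dimension. *Inform. and Comput.* 250, 2016.
- [CS97] J. R. B. Cockett and R. Seely. Weakly distributive categories. *J. Pure Appl. Algebra* 114, 1997.
- [CS97a] J. R. B. Cockett and R. Seely. Proof theory for full intuitionistic linear logic, bilinear logic, and mix categories. *Theory Appl. Categ.* 3, 1997.
- [Del90] P. Deligne. Catégories tannakiennes. *The Grothendieck Festschrift II*, 1990.
- [Del02] P. Deligne. Catégories tensorielles. *Moscow Math. J.* 2, 2002.
- [DPR01] S. Doplicher, C. Pinzari and J. E. Roberts. An algebraic duality theory for multiplicative unitaries. *Internat. J. Math.* 12, 2001. arXiv:math/0001096.
- [DPS04] A. Doherty, P. Parrilo and F. Spedalieri. Complete family of separability criteria. *Phys. Rev. A* 69, 2004.
- [DR89] S. Doplicher and J. E. Roberts. A new duality theory for compact groups. *Invent. Math.* 98, 1989.
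- [GG17] S. Gogoiso and F. Genovese. Infinite-dimensional categorical quantum mechanics. *EPTCS* 236, 2017.
- [GLR85] P. Ghez, R. Lima and J. E. Roberts. W\*-categories. *Pacific J. Math.* 120, 1985.
- [Heu09] C. Heunen. An embedding theorem for Hilbert categories. *Theory Appl. Categ.* 22, 2009.
- [HK22] C. Heunen and A. Kornell. Axioms for the category of Hilbert spaces. *Proc. Natl. Acad. Sci. USA* 119, 2022.
- [HM06] H. Halvorson and M. Müger. Algebraic quantum field theory. arXiv:math-ph/0602036, 2006.
- [HT12] C. Hermida and R. Tennent. Monoidal indeterminates and categories of possible worlds. *Theoret. Comput. Sci.* 430, 2012.
- [JNVWY20] Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen. MIP\* = RE. arXiv:2001.04383, 2020.
- [Kri64] J.-L. Krivine. Anneaux préordonnés. *J. Analyse Math.* 12, 1964.
- [KSW03] M. Keyl, D. Schlingemann and R. Werner. Infinitely entangled states. *Quantum Inf. Comput.* 3, 2003.
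- [LS91] Y. Lafont and T. Streicher. Games semantics for linear logic. *LICS*, 1991.
- [MW26] J. McNamara and Z. Wang. Wormholes as red herrings: reflection positivity and the reconstruction of unitary quantum field theories. arXiv:2607.01322, 2026.
- [PS10] M. Putinar and C. Scheiderer. Sums of Hermitian squares on pseudoconvex boundaries. *Math. Res. Lett.* 17, 2010.
- [Tho64] E. Thoma. Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe. *Math. Z.* 85, 1964.
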